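# Riemannian and homothetic foliations with complex leaves on complete Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagy proved that a Riemannian foliation with complex leaves on a compact Kähler manifold is locally the product of a totally geodesic foliation and a polar one. We prove this for all complete Kähler manifolds and describe both factors. On a compact manifold with amenable fundamental group we show that the foliation is totally geodesic. More generally, we obtain local and global normal forms for all homothetic foliations with complex leaves. Such normal forms were known for foliations by curves and for totally geodesic foliations.

## 1. Introduction

Let $(M,g,J)$ be a connected Kähler manifold with Kähler form $\omega=g(J\cdot,\cdot)$. Let $\mathcal F$ be a foliation of positive codimension with tangent distribution $\mathcal V$, and put $\mathcal H=\mathcal V^\perp$. We call $\mathcal F$ *complex* if $J\mathcal V=\mathcal V$. A complex foliation need not be holomorphic.

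Write $g_{\mathcal H}$ for the horizontal part of $g$. The foliation is *conformal* if
$$\mathcal L_Ug_{\mathcal H}=\vartheta(U)\,g_{\mathcal H}\qquad(U\in\Gamma(\mathcal V))$$
for a 1-form $\vartheta$ vanishing on $\mathcal H$, the *Lee form*. It is *homothetic* if $d\vartheta=0$ and *Riemannian* if $\vartheta=0$. It is *polar* if it is Riemannian and $\mathcal H$ is integrable. For a complex conformal foliation put
$$A(X,Y)=\tfrac14([X,Y]-[JX,JY])^{\mathcal V}\qquad (X,Y\in\Gamma(\mathcal H)).$$
In the Riemannian case this is O'Neill's integrability tensor.

A *twistor pair* is a Kähler manifold $Z$ with a totally geodesic complex Riemannian foliation such that the values of $A$ span $\mathcal V$, and $A(X,\cdot)\ne0$ for $X\neq 0$. We allow $Z$ to be a point. The basic example is $\mathbb{CP}^{2n+1}\to\mathbb{HP}^n$.

### Previous results

* Nagy [N2] proved the compact splitting theorem quoted in the abstract. In particular, on a compact, simply connected, irreducible Kähler manifold, a complex Riemannian foliation is totally geodesic or polar. In [N3] he showed that a complex polar foliation with nonnegative transverse Ricci curvature on a compact Kähler manifold is a local product.
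* By [N1], complete simply connected twistor pairs are products of twistor spaces of positive quaternionic Kähler manifolds and certain compact homogeneous spaces.
* Without compactness, Murphy and Nagy [MN] found a polar subfoliation on an open dense set. Their incomplete examples show that the splitting theorem fails locally.
* Chiossi and Nagy [CN] classified complex homothetic foliations by curves locally, and recorded the general classification as an open problem.
* Nagy and Ornea [NO] classified the *totally geodesic* complex homothetic foliations locally. Their main global theorem assumes in addition that $M$ is compact, that $\mathcal F$ is holomorphic, and that a certain twist class is integral. They also proved that holomorphic conformal foliations of real codimension at least 4 are homothetic.

### New results

**Theorem A.** *Let $\mathcal F$ be a complex Riemannian foliation of a complete Kähler manifold $M$.*

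1. *As a foliated Kähler manifold, the universal cover is a product $\widetilde M=Z\times M_0$, where $Z$ is a compact twistor pair and the foliation of $M_0$ is polar.*
2. *We have $M_0=B\times F$, with leaves $\{b\}\times F$ and*
$$J=J_B\oplus I_b,\qquad g=g_B\oplus\omega_F(\cdot,I_b\,\cdot).$$
*Here $B$ is a complete Kähler manifold, $(F,\omega_F)$ is symplectic, and the $I_b$ are compatible complex structures on $F$ that depend holomorphically on $b$, meaning $\partial_{JX}I=I\,\partial_XI$.*
3. *Suppose that $M$ is compact with amenable fundamental group, or that $\mathrm{Ric}\geq0$ on $\mathcal H$. Then $I_b$ does not depend on $b$, and $\mathcal F$ is totally geodesic.*

Any of the factors may be a point. Part 1 removes compactness from Nagy's theorem, with no curvature hypothesis. Part 3 removes the polar alternative from his simply connected dichotomy. Completeness is needed by [MN], and amenability cannot be dropped (Example 1).

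For homothetic foliations we need a model, which combines Weinstein's coupling form [We, NO] with a version of the twists of [CN]. It is built from three pieces of data.

* **A Sasakian base.** This is a manifold $S$ with a contact form $\eta$ whose Reeb field $\zeta$ has a transverse Kähler structure $(g^T,J)$ with Kähler form $\sigma=d\eta$. Its metric is $\eta^2+g^T$. We require a $\zeta$-invariant splitting $\ker\eta=\mathcal V_1\oplus\mathcal H_1\oplus\mathcal H_0$ that makes the local orbit spaces Kähler products $Z\times B$. Here $TB=\mathcal H_0$, and $Z$ is a twistor pair with vertical and horizontal distributions $\mathcal V_1$ and $\mathcal H_1$.
* **A fibre.** This is a symplectic manifold $(F,\omega_F)$ with a function $z>0$. Define $K$ by $\iota_K\omega_F=-dz$.
* **A twist.** This is a smooth family $(I_s)_{s\in S}$ of integrable $\omega_F$-compatible complex structures such that
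$$\partial_{JX}I=I\,\partial_XI\quad(X\in\ker\eta),\qquad \partial_\zeta I=\mathcal L_KI.\tag{1}$$

The *model* is the orbit space of $\zeta-K$ on $S\times F$. It is taken locally, or globally if this field generates a free proper action. Its tangent spaces are identified with $\ker\eta\oplus TF$, and we set
$$g=z\,g^T\oplus\omega_F(\cdot,I\cdot),\qquad J=J\oplus I,\qquad\mathcal V=\mathcal V_1\oplus TF.\tag{2}$$

**Theorem B.** *Every model is Kähler, and $\mathcal V$ defines a complex homothetic foliation on it with $\vartheta=d\log z$. Conversely, let $\mathcal F$ be a complex homothetic foliation of a Kähler manifold $M$.*

1. *The span $\mathcal V_1$ of the values of $A$ has constant rank. Its orthogonal complement $\mathcal V_0$ in $\mathcal V$ defines a holomorphic homothetic foliation with Lee form $\vartheta$. Near every point, $(M,g,J,\mathcal F)$ is isomorphic to a model, with $\mathcal V_0=TF$.*
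2. *Suppose that $M$ is complete and $\vartheta\not\equiv0$. Then $\widetilde M$ is a global model $(S\times F)/G$, where $G$ is $\mathbb R$ or a circle, $S$ and $F$ are simply connected, and $S$ is complete.*
3. *Suppose in addition that $\vartheta$ has a zero, which is automatic if $M$ is compact. Then $S$ is a principal $G$-bundle over a Kähler product $Z\times B$, with $Z$ a compact twistor pair and $B$ complete.*

No total geodesy, holomorphicity or integrality is assumed. A submersive harmonic morphism with minimal fibres and target of dimension greater than 2 is horizontally homothetic [BE]. So Theorems A and B also describe all such maps with complex fibres from Kähler manifolds.

Our last result concerns the hypothesis $d\vartheta=0$.

**Theorem C.** *A complex conformal foliation of a Kähler manifold with $\operatorname{rk}\mathcal V<\operatorname{rk}\mathcal H$ is homothetic. On the other hand, there is a compact Kähler fourfold with a complex conformal foliation of complex codimension 2 that is not homothetic.*

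## 2. Structure equations

Take a local unitary frame $(e_P)$ of $T^{1,0}M$ adapted to a $J$-invariant orthogonal splitting $\mathcal V\oplus\mathcal H$, with dual coframe $(\theta^P)$. The indices $i,j,k,l$ are vertical and $a,b,c,d$ are horizontal. Repeated indices are summed regardless of position.

Write $\nabla e_Q=\gamma^P_Qe_P$, so that $d\theta^P=-\gamma^P_Q\wedge\theta^Q$ and $\gamma^Q_P=-\overline{\gamma^P_Q}$. The curvature forms are $\Omega^P_Q=R_{Q\bar PU\bar W}\theta^U\wedge\bar\theta^W$. The tensor $R$ is symmetric in its unbarred indices and in its barred indices.

Let $D$ be the connection with forms $\gamma^i_j,\gamma^a_b$. Semicolons denote $D$-derivatives, and $\Theta$ denotes the curvature of $D$. Then
$$\Omega^i_b=D\gamma^i_b,\qquad\Theta^i_k=\Omega^i_k-\gamma^i_b\wedge\gamma^b_k,\qquad\Theta^a_b=\Omega^a_b-\gamma^a_j\wedge\gamma^j_b.\tag{3}$$

Expand $\gamma^i_b=A^i_{ab}\theta^a+C^i_{ab}\bar\theta^a+E^i_{jb}\theta^j-T^{ij}_b\bar\theta^j$. Since $D\theta^a=\overline{\gamma^j_a}\wedge\theta^j$, the distribution $\mathcal V$ is integrable exactly when $E=0$ and $T^{ij}_b=T^{ji}_b$. In that case, with $g_{\mathcal H}=2\theta^a\bar\theta^a$,
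$$\mathcal L_{e_j}g_{\mathcal H}=-2(\bar A^j_{ca}\bar\theta^c+\bar C^j_{ca}\theta^c)\,\bar\theta^a .$$
Hence $\mathcal V$ defines a conformal foliation **if and only if**
$$\gamma^i_b=A^i_{ab}\theta^a+\xi^i\bar\theta^b-T^{ij}_b\bar\theta^j,\qquad A^i_{ab}=-A^i_{ba},\quad T^{ij}_b=T^{ji}_b,\tag{4}$$
and then $\vartheta=-\bar\xi^j\theta^j-\xi^j\bar\theta^j$. Here $A$ is the tensor of Section 1, and $\bar T$ is the second fundamental form of the leaves. From (4),
$$\begin{aligned}D\theta^a&=\bar A^j_{ca}\bar\theta^c\wedge\theta^j+\bar\xi^j\theta^a\wedge\theta^j,\\ D\theta^i&=-A^i_{ab}\theta^a\wedge\theta^b+\xi^i\theta^b\wedge\bar\theta^b+T^{ij}_b\bar\theta^j\wedge\theta^b.\end{aligned}\tag{5}$$
The first equation shows that $\bar A$ measures the variation along the leaves of the complex structure on $TM/\mathcal V$. In particular, $\mathcal F$ is holomorphic exactly when $A=0$.

Put
$$u^i_a=\xi^i_{;a}-T^{ij}_a\bar\xi^j,\quad w^i_a=\xi^i_{;\bar a},\quad\kappa_{ab}=\bar\xi^iA^i_{ab},\quad L^{ij}_{ab}=\tfrac12(T^{ij}_{a;b}-T^{ij}_{b;a}).$$
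The following lemma extends [N2, Lemma 2.1].

**Lemma 1.** *Every complex conformal foliation satisfies*
$$A^i_{ab;c}=0,\qquad A^i_{ab;j}=\bar\xi^jA^i_{ab},\tag{6}$$
$$2T^{ij}_b\bar A^j_{cd}=w^i_d\delta_{bc}-w^i_c\delta_{bd},\tag{7}$$
$$2A^i_{ab;\bar c}=u^i_a\delta_{bc}-u^i_b\delta_{ac},\qquad A^i_{ab;\bar j}=\xi^iA^j_{ab}+L^{ij}_{ab}.\tag{8}$$
*It is homothetic if and only if $u$, $w$ and $\kappa$ vanish.*

*Proof.* Substitute (5) into
$$\Omega^i_b=DA^i_{ab}\wedge\theta^a+A^i_{ab}D\theta^a+D\xi^i\wedge\bar\theta^b+\xi^iD\bar\theta^b-DT^{ij}_b\wedge\bar\theta^j-T^{ij}_bD\bar\theta^j.\tag{9}$$
The $(2,0)$ part is $A^i_{ab;c}\theta^c\wedge\theta^a+(A^i_{ab;j}-\bar\xi^jA^i_{ab})\theta^j\wedge\theta^a$, and it vanishes. A tensor symmetric in $a,c$ and skew in $a,b$ is zero, so (6) follows.

The horizontal $(0,2)$ part is $w^i_c\bar\theta^c\wedge\bar\theta^b+T^{ij}_b\bar A^j_{cd}\bar\theta^c\wedge\bar\theta^d$. Its vanishing is (7).

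The $(1,1)$ part gives
$$R_{b\bar ia\bar c}=-A^i_{ab;\bar c}+\xi^i_{;a}\delta_{bc}+T^{ij}_b\bar\xi^j\delta_{ac},\qquad R_{b\bar ia\bar j}=-A^i_{ab;\bar j}+\xi^iA^j_{ab}-T^{ij}_{b;a}.$$
Both expressions are symmetric in $a,b$, which gives (8).

Finally, applying $[\mathcal L_U,\mathcal L_W]=\mathcal L_{[U,W]}$ to $g_{\mathcal H}$ shows that $d\vartheta$ vanishes on $\mathcal V\times\mathcal V$. Computing the other components from (5) gives
$$-d\vartheta=2\operatorname{Re}\big(u^i_a\theta^a\wedge\bar\theta^i+w^i_a\bar\theta^a\wedge\bar\theta^i-\kappa_{ab}\theta^a\wedge\theta^b\big).\qquad\square$$

## 3. The local classification

### 3.1. The models are Kähler

The closed form $\omega_F+d(z\eta)$ is annihilated by $\zeta-K$, so it descends to the model. The second equation in (1) says that $I$ is invariant under $\zeta-K$. Thus (2) is a well-defined almost Hermitian structure with this closed fundamental form.

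Let $X,X'$ be vector fields on a local orbit space of $\zeta$. Lift them to $\ker\eta$ and project to the model, obtaining $X^h,X'^h$. Since $\zeta$ and $K$ have the same projection, again denoted $K$, we have
$$[X^h,X'^h]=[X,X']^h-\sigma(X,X')K,\qquad[X^h,K]=0.\tag{10}$$
As $\sigma$ has type $(1,1)$, the Nijenhuis tensor $N$ vanishes on $(X^h,X'^h)$. It vanishes on $TF\times TF$ because each $I_s$ is integrable. For $U\in TF$,
$$N(X^h,U)=(\partial_{JX}I-I\,\partial_XI)U.$$
So integrability of $J$ is *equivalent* to the first equation in (1).

The preimage $\mathcal V_1\oplus\mathbb R\zeta\oplus TF$ of $\mathcal V$ is integrable. The tensor $z^{-1}g_{\mathcal H}$ is invariant along it, and $dz$ vanishes on $\mathcal H$. Hence $\mathcal V$ is homothetic with Lee form $d\log z$.

### 3.2. The holomorphic subfoliation

Now let $\mathcal F$ be any complex homothetic foliation. The splitting $\mathcal V_0\oplus\mathcal V_1$ below was used in [MN] when $\vartheta=0$, and an analogous factorisation appears in [NO] when $T=0$.

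By Lemma 1, $A$ is $D$-parallel along $\mathcal H$, and $\xi^j\bar A^j_{cd}=T^{ij}_b\bar A^j_{cd}=0$. Differentiating the last identity along $\mathcal H$ gives $L^{ij}_{ab}\bar A^j_{cd}=0$. Moreover,
$$DA^i_{ab}=A^i_{ab}\bar\xi^j\theta^j+(\xi^iA^j_{ab}+L^{ij}_{ab})\bar\theta^j.\tag{11}$$
Since $L$ is symmetric in $i,j$, it follows that
$$D(A^i_{ab}\bar A^i_{cd})=-\vartheta\,A^i_{ab}\bar A^i_{cd}.$$
So along any path $A^*A$ is parallel up to a positive factor, and $A$ has constant rank.

Adapt the frame so that $\mu,\nu$ index $\mathcal V_0$ and $\alpha$ indexes $\mathcal V_1$. Then $A^\mu$, $\xi^\alpha$, $T^{i\alpha}$ and $L^{i\alpha}$ vanish. Equation (11) with $i=\mu$ becomes
$$(\gamma^\mu_\alpha-\xi^\mu\bar\theta^\alpha)A^\alpha_{ab}=L^{\mu\nu}_{ab}\bar\theta^\nu.$$
Since $A$ maps onto $\mathcal V_1$, we can solve for $\gamma^\mu_\alpha$. Together with (4), this gives
$$\gamma^\mu_P=\xi^\mu\bar\theta^P-T^{\mu\nu}_P\bar\theta^\nu$$
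for every index $P$ of $\mathcal E:=\mathcal V_1\oplus\mathcal H$, with coefficients $T^{\mu\nu}_P$ symmetric in $\mu,\nu$. This is (4) for the splitting $\mathcal V_0\oplus\mathcal E$, with vanishing $A$-tensor. Therefore $\mathcal V_0$ defines a holomorphic conformal foliation $\mathcal F_0$ with Lee form $\vartheta$. The first equation of (5), applied to $\mathcal F_0$, gives
$$d\omega_{\mathcal E}=\vartheta\wedge\omega_{\mathcal E}.\tag{12}$$

Write $\vartheta=d\log z$ locally and put $\sigma=z^{-1}\omega_{\mathcal E}$. By (12), $\sigma$ is closed. Thus $z^{-1}g_{\mathcal E}$ and $J|_{\mathcal E}$ define a Kähler structure on a local leaf space $Y$ of $\mathcal F_0$. The foliation $\mathcal F$ descends to a complex foliation of $Y$, which is Riemannian because $z^{-1}g_{\mathcal H}$ is $\mathcal V$-invariant.

Choose the frame so that the forms $\hat\theta^P=z^{-1/2}\theta^P$ come from $Y$. By (5),
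$$d\hat\theta^\alpha\equiv-\sqrt z\,A^\alpha_{ab}\,\hat\theta^a\wedge\hat\theta^b\pmod{\theta^i}.$$
Comparing with (5) on $Y$, we see that the foliation of $Y$ has $T=0$, and that its $A$-tensor has components $\sqrt z\,A^\alpha_{ab}$ and so is onto.

By Lemma 1, $DA=0$ on $Y$. Hence $\mathcal H_0=\{X\in\mathcal H:A(X,\cdot)=0\}$ is $D$-parallel there. On $Y$ we have $\gamma^i_b=A^i_{ab}\theta^a$, so $\mathcal H_0$ is also $\nabla$-parallel, and $\mathcal V_1$ is $\nabla$-parallel along $\mathcal H_0$. By de Rham's theorem,
$$Y\text{ is locally }Z\times B,\text{ with }Z\text{ a twistor pair and }TB=\mathcal H_0.\tag{13}$$

### 3.3. Recovering the model

Put $K=J\operatorname{grad}z$. Then $K\in\Gamma(\mathcal V_0)$ and $\iota_K\omega=-dz$. As in [NO], we use an auxiliary bundle.

Let $\hat M\to M$ be a principal $\mathbb R$-bundle or circle bundle with generator $\tau$ and a connection form $\eta$ such that $d\eta=\sigma$. Such a bundle always exists locally. Lift $\mathcal V_0$, $\mathcal E$ and $K$ horizontally, and put
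$$\zeta=\tau+K,\qquad\mathcal S=\mathcal E\oplus\mathbb R\zeta .$$

**Lemma 2.** *The distributions $\mathcal S$ and $\mathcal V_0$ on $\hat M$ are complementary and integrable. Any product decomposition $S\times F$ of $\hat M$, or of an open subset, adapted to them exhibits $M$ as a model, globally or locally respectively.*

*Proof.* The distribution $\mathcal V_0=\ker\eta\cap\ker d\eta$ is integrable, and $\eta$ is basic for it. The closed form
$$\hat\omega=\omega-d(z\eta)=\omega_{\mathcal V_0}-dz\wedge\eta$$
is nondegenerate on $\mathcal V_0$ and has kernel $\mathcal S$. So $\mathcal S$ is integrable. Also $dz$ vanishes on $\mathcal S$.

On $S\times F$, the form $\hat\omega$ therefore descends to a symplectic form $\omega_F$ on $F$, and $z$ descends to $F$. The field $K$ is determined by $\iota_K\omega_F=-dz$. The form $\eta$ and the transverse structure (13) descend to $S$, with Reeb field $\zeta$.

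Put $I=J|_{\mathcal V_0}$. It is integrable on each leaf and invariant under $\tau=\zeta-K$. Formula (2) holds by construction, and the first equation in (1) holds by Section 3.1. $\square$

This proves Theorem B(1). In particular, (10) holds on $M$ for lifts to $\mathcal E$ of vector fields on $Y$.

## 4. Complete manifolds

A distribution complementary to a foliation is an *Ehresmann connection* if it has the following property. For every path $c$ tangent to it and every leafwise path $v$ with the same origin, there is a rectangle $\delta:[0,1]^2\to M$ with initial edges $c$ and $v$, such that $\partial_1\delta$ lies in the distribution and $\partial_2\delta$ is leafwise. We use two standard facts.

* **(E1)** The orthogonal complement of a Riemannian foliation of a complete manifold is an Ehresmann connection [BH].
* **(E2)** If a foliation of a simply connected manifold has an integrable Ehresmann connection, then the manifold is diffeomorphic to a product whose factors are tangent to the two distributions [K, BH].

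### 4.1. Twistor pairs

The next lemma is essentially known from nearly Kähler geometry [N1]. We give a direct proof.

**Lemma 3.** *The Ricci curvature of a twistor pair is bounded below by a positive constant. Hence a complete twistor pair is compact.*

*Proof.* Here $\xi=T=0$ and $DA=0$, so (9) gives $\Omega^i_b=A^i_{ab}\bar A^k_{ac}\theta^k\wedge\bar\theta^c$. By (3) and the symmetries of $R$,
$$\begin{aligned}\Theta^i_k(e_c,\bar e_d)&=2A^i_{ac}\bar A^k_{ad},&\Theta^i_k(e_j,\bar e_l)&=R_{k\bar ij\bar l},\\ \Theta^a_b(e_c,\bar e_d)&=R_{b\bar ac\bar d}-A^j_{cb}\bar A^j_{da},&\Theta^a_b(e_j,\bar e_l)&=A^l_{cb}\bar A^j_{ca}.\end{aligned}$$

Let $r$ be the Hermitian endomorphism with blocks $r_{b\bar c}=A^i_{ab}\bar A^i_{ac}$ and $r_{k\bar i}=A^i_{ab}\bar A^k_{ab}$. It is $D$-parallel and positive definite. So its eigenvalues $r_P$ are positive constants, and it commutes with $\Theta$.

The Ricci endomorphism $\sum_P\Omega(e_P,\bar e_P)$ is block diagonal and differs from $\sum_P\Theta(e_P,\bar e_P)$ by $\pm r$ on each block. Hence at a given point we may diagonalise it together with $r$. Its eigenvalues are $\rho_Q=\sum_P\Theta^P_P(e_Q,\bar e_Q)$.

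In the rest of this proof all sums are explicit. Contracting $\Theta\cdot A=0$ with $\bar A$ gives
$$\sum_ir_i\Theta^i_i=2\sum_ar_a\Theta^a_a.\tag{14}$$
If $r_a\neq r_c$, then $\Theta^a_c(e_a,\bar e_c)=0$, and therefore $\Theta^a_a(e_c,\bar e_c)=-2\sum_i|A^i_{ac}|^2$. If $r_k\ne r_j$, then $\Theta^k_k(e_j,\bar e_j)=\Theta^k_j(e_k,\bar e_j)=0$. Evaluating (14) on $(e_c,\bar e_c)$ and on $(e_j,\bar e_j)$ now yields
$$r_c\rho_c=\sum_{i,a}(r_i+2r_a)|A^i_{ac}|^2,\qquad r_j\rho_j=\sum_{a,c}(r_j+2r_a)|A^j_{ac}|^2 .$$
Since $r_c=\sum_{i,a}|A^i_{ac}|^2$ and $r_j=\sum_{a,c}|A^j_{ac}|^2$, every $\rho_Q$ is at least $3\min_P r_P$. Myers' theorem gives compactness. $\square$

### 4.2. Proof of Theorem A

The compatible complex structures on a $2p$-dimensional symplectic vector space form the Siegel space $\mathfrak S$, with complex structure $\dot I\mapsto I\dot I$. It is biholomorphic to the bounded domain of complex symmetric $p\times p$ matrices $m$ with $m\bar m<1$, and any chosen point can be sent to $0$.

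*Parts 1 and 2.* On $\widetilde M$ take $z=1$, so that $K=0$. By (10), $\mathcal E$ is integrable. By (E1) and (E2), $\widetilde M=Y\times F$ with $TY=\mathcal E$ and $TF=\mathcal V_0$. The manifold $Y$ is complete and simply connected. By (13), de Rham's theorem and Lemma 3, $Y=Z\times B$ with $Z$ compact.

By the local model, $\omega=\sigma+\omega_F$, and for each $x\in F$ the map $y\mapsto I_y(x)\in\mathfrak S(T_xF)$ is holomorphic. A holomorphic map from the compact manifold $Z$ to a bounded domain is constant. Hence $I$ depends only on $b\in B$, which proves both parts.

*Part 3, the Ricci hypothesis.* On $M_0$ we have $A=\xi=0$. So (9) gives, for fixed $b$,
$$\sum_iR_{b\bar ii\bar b}=-\sum_{i,j}|T^{ij}_b|^2\le0.$$
The slices $B\times\{x\}$ are totally geodesic, so $\mathrm{Ric}^B\geq\mathrm{Ric}^M|_{TB}\geq0$. Bounded harmonic functions on a complete manifold with nonnegative Ricci curvature are constant [Y]. Hence $b\mapsto I_b(x)$ is constant.

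*Part 3, the amenable case.* Put $e=\sum_X\operatorname{tr}(\partial_XI)^2$, where $X$ runs over an orthonormal basis of $TB$. Then $e$ is four times the squared norm of the second fundamental form of $\mathcal F$. So it descends to $M$ and is bounded.

We use the Kähler hyperbolicity of $\mathfrak S$ in the sense of [G]. The invariant metric $\operatorname{tr}\dot I^2$ is a constant multiple of the metric with potential $\psi=-\log\det(1-m\bar m)$. In the latter metric $|\partial\psi|^2=\operatorname{tr}m\bar m\le p$, as one checks at diagonal matrices using $U(p)$-invariance.

Fix $b_0\in B$. Let $\psi_x$ be this potential on $\mathfrak S(T_xF)$, centred at $I_{b_0}(x)$, and put $\phi(b,x)=\psi_x(I_b(x))$. Since $b\mapsto I_b(x)$ is holomorphic, there are constants $c_1,c_2>0$ with
$$\Delta_B\phi=c_1e,\qquad|\operatorname{grad}_B\phi|^2\le c_2e .$$
The volume form of $\widetilde M$ is the product of $\mathrm{vol}_Z$, $\mathrm{vol}_B$ and $\omega_F^p/p!$. Hence $W=\operatorname{grad}_B\phi$ is a *bounded* vector field on $\widetilde M$ with $\operatorname{div}W=c_1e$.

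Choose $\chi\in C_c^\infty(\widetilde M)$ whose $\pi_1(M)$-translates sum to 1. Take right Følner sets $\Gamma_n\subset\pi_1(M)$ and put $\chi_n=\sum_{\gamma\in\Gamma_n}\chi\circ\gamma^{-1}$. The differentials $d\chi_n$ are uniformly bounded and are supported in $o(|\Gamma_n|)$ translates of a fundamental domain. Therefore
$$c_1|\Gamma_n|\int_Me=\int_{\widetilde M}\chi_n\operatorname{div}W=-\int_{\widetilde M}d\chi_n(W)=o(|\Gamma_n|).$$
It follows that $e=0$. $\square$

### 4.3. The periods of $\sigma$

Now let $M$ be complete and simply connected, and let $\mathcal F$ be complex and homothetic. Then $z$, $\sigma$ and $K$ are globally defined. The metric
$$g'=g_{\mathcal V_0}+dz^2+z^{-1}g_{\mathcal E}$$
is complete. Indeed, $z$ is bounded on a path of finite $g'$-length, so such a path has finite $g$-length. The foliation $\mathcal F_0$ is Riemannian for $g'$, with orthogonal complement $\mathcal E$.

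The next lemma is what makes an integrality hypothesis unnecessary.

**Lemma 4.** *The field $K$ is complete. If $t$ is the integral of $\sigma$ over a 2-sphere in $M$, then the time-$t$ flow of $K$ is the identity.*

*Proof.* Let $\mathcal G$ be the holonomy groupoid of $\mathcal F_0$. Its points are triples $(x,y,h)$, where $x$ and $y$ lie in one leaf and $h$ is a holonomy germ from the local leaf space at $x$ to that at $y$. Its charts are fibre products $U\times_YU'$ of foliation boxes. The germs $h$ are holomorphic isometries. As they are isometries, $\mathcal G$ is Hausdorff [Wi].

Define a connection on the submersion $\mathcal G\to M$, $(x,y,h)\mapsto x$, by calling a vector horizontal if $\dot y\in\mathcal E$. We first check that horizontal lifts of paths exist on the whole parameter interval.

Let $(x_t,y_t,h_t)$, $t<t_0$, be a lift of a path defined on $[0,t_0]$. Then $|\dot y|_{g'}\le|\dot x|_{g'}$, so $y_t$ converges as $t\to t_0$. Normal $g'$-geodesics issuing from a leafwise path with holonomy-invariant initial velocity sweep out leafwise paths. By completeness, each $h_t$ therefore extends to a holonomy map on a ball whose radius is independent of $t$. So for $t$ near $t_0$ the lift stays in one chart and converges there, and it can be continued.

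Fix $o\in M$. Let $\Sigma:[0,1]^2\to M$ be smooth with $\Sigma(s,0)=o$, and put $f=\sigma(\partial_s\Sigma,\partial_t\Sigma)$. On $\Sigma^*\mathcal G$, let $\mathbf s,\mathbf t$ be the horizontal lifts of $\partial_s,\partial_t$, and let $K$ act on the variable $y$. By (10),
$$[\mathbf s,\mathbf t]=-fK,\qquad[\mathbf t,K]=0 .$$

Parallel transport in $t$ identifies $\Sigma^*\mathcal G$ with $[0,1]^2\times\mathcal G_o$, where $\mathcal G_o$ is the holonomy cover of the leaf through $o$. In this trivialisation $\mathbf t=\partial_t$, the field $K$ is independent of $(s,t)$, and $\mathbf s=\partial_s$ at $t=0$. The first bracket then gives
$$\mathbf s=\partial_s+\Big(\int_0^tf(s,t')\,dt'\Big)K .$$
All integral curves of $\mathbf s$ on the edge $t=1$ exist for $0\le s\le1$. Hence the flow of $K$ exists on all of $\mathcal G_o$ up to time $\int\Sigma^*\sigma$. We can choose $\Sigma$ so that this integral is nonzero, with either sign. So $K$ is complete on $\mathcal G_o$, and hence on the leaf through $o$.

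Suppose now that $\Sigma$ maps the whole boundary of the square to $o$. Then parallel transport along each edge is the identity. So the flow of $K$ at time $\int\Sigma^*\sigma$ fixes $o$. Every 2-sphere is homotopic to one based at $o$, and $o$ is arbitrary. $\square$

### 4.4. Proof of Theorem B(2) and B(3)

*Part 2.* We may assume that $M$ is simply connected. By the Hurewicz theorem, all periods of $\sigma$ are spherical. Since $K\not\equiv0$, Lemma 4 shows that the period group $\Lambda\subset\mathbb R$ is discrete.

Put $G=\mathbb R/\Lambda$. There is a principal $G$-bundle $\hat M\to M$ with a connection form $\eta$ of curvature $\sigma$. The boundary map $\pi_2(M)\to\pi_1(G)=\Lambda$ is, up to sign, the period map, which is onto. So $\hat M$ is simply connected.

We claim that $\mathcal S$ is an Ehresmann connection for $\mathcal V_0$ on $\hat M$. The field $\zeta=\tau+K$ is complete by Lemma 4. By Lemma 2, its flow $\varphi$ preserves $\eta$, $\mathcal E$ and $\mathcal V_0$. A path $c$ tangent to $\mathcal S$ can therefore be written as
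$$c(t)=\varphi_{a(t)}(c_0(t)),\qquad a(t)=\int_0^t\eta(\dot c),\qquad\dot c_0\in\mathcal E.\tag{15}$$
Let $v$ be a path tangent to $\mathcal V_0$ with the same origin. By (E1) for $g'$, the projections of $c_0$ and $v$ span a rectangle $\delta$ in $M$. Since $\delta^*\sigma=0$, it lifts to an $\eta$-horizontal rectangle $\hat\delta$ with initial edges $c_0$ and $v$. Then $\varphi_{a(t)}(\hat\delta(t,s))$ is a rectangle for $c$ and $v$. This proves the claim.

By (E2), $\hat M=S\times F$. By Lemma 2, $M$ is the global model $(S\times F)/G$.

To see that $S$ is complete, apply (15) to a path of finite length in $S\times\{x\}$, defined on a half-open interval. Then $a(t)$ converges. The projection of $c_0$ to $M$ has finite $g'$-length, so it converges, and so does its horizontal lift $c_0$. Hence $c$ converges.

*Part 3.* If $\vartheta$ has a zero, then $K(x)=0$ for some $x\in F$. The free proper $G$-action preserves $S\times\{x\}$ and is the Reeb flow there. So $S/G$ is a complete simply connected Kähler manifold. By (13), de Rham's theorem and Lemma 3, it equals $Z\times B$ with $Z$ compact.

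It remains to show that $\vartheta$ has a zero when the original manifold $M$ is compact, say of complex dimension $n$. Since $\vartheta$ vanishes on $\mathcal E$, the form $\vartheta\wedge\omega^{n-1}$ is a constant multiple of $\vartheta\wedge\omega_{\mathcal E}\wedge\omega^{n-2}$. The latter is exact by (12). By hard Lefschetz, $\vartheta$ is exact (compare [NO, §2.3]), so it has a zero. $\square$

## 5. Proof of Theorem C

### 5.1. Leaves of small dimension

We first show that $\kappa=0$ for every complex conformal foliation. Restrict all 2-forms to $\mathcal H^{1,0}$. Then (3)–(6) give
$$D^2A^i_{ab}=-A^i_{ab}\kappa_{cd}\,\theta^c\wedge\theta^d,\qquad\Theta^i_k=\bar\xi^kA^i_{cd}\,\theta^c\wedge\theta^d,\qquad\Theta^d_a=\kappa_{ca}\,\theta^d\wedge\theta^c .$$
Evaluate the Ricci identity
$$D^2A^i_{ab}=\Theta^i_kA^k_{ab}-A^i_{db}\Theta^d_a-A^i_{ad}\Theta^d_b$$
on $(e_a,e_b)$, for fixed $a,b$. The result is $-2\kappa_{ab}A^i_{ab}=4\kappa_{ab}A^i_{ab}$, with no summation. Contracting with $\bar\xi^i$ gives $\kappa_{ab}^2=0$.

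Now let $\mathcal V$ and $\mathcal H$ have complex ranks $p<q$. By continuity, it suffices to prove $d\vartheta=0$ on open sets where $\xi\neq0$ and $A$ has constant rank. On such a set adapt the frame to $\mathcal V_0\oplus\mathcal V_1$ as before. Since $\kappa=0$, we have $\xi^\alpha=0$, and so $\mathcal V_0\neq0$.

The space $\mathcal A$ spanned by the 2-forms $A^i$ on $\mathcal H^{1,0}$ therefore has dimension at most $q-2$. For a 1-form $\beta\ne0$, the forms $\beta\wedge\theta^c$ span a space of dimension $q-1$. So they cannot all lie in $\mathcal A$.

The conjugate of (7) says that $\bar w^i\wedge\theta^b\in\mathcal A$ for all $b$. Hence $w=0$ and $T^{ij}_b\bar A^j_{cd}=0$.

Next, $A^\mu_{ab;\bar c}=\gamma^\mu_\alpha(\bar e_c)A^\alpha_{ab}$. So (8) says that $u^\mu\wedge\theta^c\in\mathcal A$ for all $c$. Hence $u^\mu=0$ and $A^\mu_{ab;\bar c}=0$. Finally,
$$0=\kappa_{ab;\bar c}=(\bar u^i_c+\bar T^{ij}_c\xi^j)A^i_{ab}+\bar\xi^\mu A^\mu_{ab;\bar c}=\bar u^\alpha_cA^\alpha_{ab},$$
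so $u^\alpha=0$. By Lemma 1, $\mathcal F$ is homothetic.

### 5.2. A conformal foliation that is not homothetic

For $m\in\mathbb R$, let $h_m=\operatorname{diag}(\lambda,\lambda,1,1)$ with $\lambda=e^{\varepsilon\sin m}$ act on $\mathbb C^4=\mathbb H^2$. It is quaternion-linear, so it covers a conformal map of $S^4=\mathbb{HP}^1$. Hence the twistor projection $\mathbb{CP}^3\to S^4$ is horizontally conformal for each metric $h_m^*g_{FS}$. We combine these metrics by a Legendre transform.

For $y\in\mathbb{CP}^3$ put $f(m,y)=\log(|h_my|^2/|y|^2)$. Choose $\varepsilon>0$ so small that $|f_{mm}|<1$. Let $x$ be the real part of the coordinate on $\mathbb C$. The equation $x=m-f_m(m,y)$ defines a smooth function $m$ on $\mathbb C\times\mathbb{CP}^3$ with $\partial m/\partial x>0$.

Put $\phi=mx-m^2/2+f(m,y)$. Then $d\phi=m\,dx+d_yf$, and consequently
$$\omega:=\omega_{FS}+i\partial\bar\partial\phi=(1-f_{mm})\,i\,\partial m\wedge\bar\partial m+h_m^*\omega_{FS},$$
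where $m$ is frozen in the last term. This form is Kähler. Since $m(x+2\pi,y)=m(x,y)+2\pi$, it descends to
$$M=\big(\mathbb C/2\pi\mathbb Z[i]\big)\times\mathbb{CP}^3 .$$

The orthogonal complement of the torus direction projects isometrically onto $(T\mathbb{CP}^3,h_m^*g_{FS})$. So $M\to S^4$ is horizontally conformal, and its fibres are complex surfaces.

The complex structure induced on $TM/\mathcal V$ is the one represented by the twistor point $y$. By the remark after (5), $\mathcal V_0$ is therefore the torus direction. If the foliation were homothetic, $\mathcal V_0$ would be conformal by Theorem B(1). The metrics $h_m^*g_{FS}$ would then be pointwise proportional. This fails at $[1:0:0:0]$, where $dh_m=\operatorname{diag}(1,\lambda^{-1},\lambda^{-1})$. $\square$

## 6. Two examples

**Example 1 (amenability cannot be dropped).** Take $B=\mathfrak S(\mathbb R^2)$, the hyperbolic plane, and $F=\mathbb R^2\oplus\mathbb R^2=M_2(\mathbb R)$ with $I_b=b\oplus b$. Let $\mathcal O\subset M_2(\mathbb R)$ be an order in an indefinite quaternion division algebra over $\mathbb Q$. Let $\Gamma$ be a torsion-free subgroup of finite index in its group of norm-one units. Then $(B\times F)/(\Gamma\ltimes\mathcal O)$ is one of Kuga's classical families of abelian surfaces. It is compact, and its foliation by fibres is polar but not totally geodesic.

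**Example 2 (the twistor factor need not split off when $\vartheta\neq0$).** Take $S=S^{4n+3}$ over $Z=\mathbb{CP}^{2n+1}$, with $n\ge1$. Take $F=S^2$, with $z$ a positive Hamiltonian for a rotation of the same period as the Reeb flow.

Let $I_s$ have Beltrami form $\ell(s)\beta$. Here $\ell\neq0$ is a complex linear form on $\mathbb C^{2n+2}$, and $\beta\ne0$ is a small Beltrami form supported in an annulus. Choose the rotation weight of $\beta$ so that $\ell\beta$ is invariant under $\zeta-K$. Then (1) holds.

The model is compact and simply connected, and its leaves are the fibres of a map to $\mathbb{HP}^n$. We have $A\ne0$, and $\partial_XI\neq0$ for some $X\in\mathcal H$. So the foliation is neither holomorphic nor totally geodesic. In contrast with Theorem A, the twist varies along the compact twistor directions.
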